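\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}

\begin{document}
\title{Separability of Cartan schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan scheme of a finite simple group $G$ of Lie type is formed by the
orbitals of $G$ on the cosets of a Cartan subgroup. Ponomarenko and Vasil'ev
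proved that this scheme is $2$-separable under restrictions on the rank and
the field, and conjectured that no restrictions are needed. We prove their
conjecture. Moreover, with the possible exception of the groups
$\PSL(2,2^m)$, $m\ge 3$, the scheme is shown to be separable: its ordinary
intersection numbers already determine it up to isomorphism. For every $G$,
the base number of the scheme is at most~$2$, and so all Cartan schemes of
simple groups of Lie type can be recognized in polynomial time. The main tool
is a sufficient condition for separability stated in terms of a Borel
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The intersection numbers of an association scheme count the colored triangles
over an edge, and one would like to know when this local information
determines the scheme. A scheme for which it does is called {\it separable}.
Many natural schemes are not separable; a recent example is the conjugacy
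class scheme of $\PSL(2,q)$ for almost all~$q$~\cite{HKK}. Evdokimov and
Ponomarenko~\cite{EP00} measured the failure by means of $m$-dimensional
intersection numbers and the corresponding notion of $m$-separability, in
which $m=1$ is the separable case (see Section~\ref{sec:cc} for definitions).
The present paper deals with the following schemes, introduced by Ponomarenko
and Vasil'ev~\cite{PV}.

\begin{definition}
Let $G$ be a finite group with a $(B,N)$-pair, and let $H=B\cap N$. The
{\it Cartan scheme} of $G$ is the scheme $\cX=\Inv(G,\Omega)$ whose points
are the right cosets of $H$ and whose basis relations are the orbits of $G$
on the pairs of points.
\end{definition}

A group of Lie type is always taken with its natural $(B,N)$-pair. The main
theorem of~\cite{PV} says that $\cX$ is $2$-separable if $G$ is a simple
exceptional group, or a simple classical group of rank $l\ge l_0$ over a field
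of order $q\ge al$, where $3\le l_0\le 7$ and $a\in\{2,4\}$ depend on the type.
The groups $\PSL(2,q)$ are treated there separately, with the same conclusion.
Ponomarenko and Vasil'ev conjectured that $\cX$ is $2$-separable for every
simple group of Lie type, and suggested that it might be separable in most
cases.

The proof in~\cite{PV} compares the degree of $\cX$ with its maximum valency
and indistinguishing number. Criteria of this kind have since been developed
further, both for $2$-separability~\cite{CHPV} and for
separability~\cite{CP17,P20}. They apply to some Cartan schemes: for instance,
the theorem of Chen and Ponomarenko~\cite{CP17} on TI-subgroups yields
separability for the Suzuki groups. We know of no earlier result that covers
all ranks and all fields. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a finite simple group of Lie type other than $\PSL(2,2^m)$,
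$m\ge 3$. Then the Cartan scheme of $G$ is separable.
\end{theorem}

The next theorem has no exceptions. It proves the conjecture
of~\cite{PV} and extends to all groups the bound obtained there for the base
number $b(\cX)$.

\begin{theorem}\label{thm:base}
Let $\cX$ be the Cartan scheme of an arbitrary finite simple group $G$ of Lie
type. Then every one point extension of $\cX$ is $1$-regular. Consequently,
$\cX$ is $2$-separable, $\Aut(\cX)=G$, and $b(\cX)$ equals $1$ or $2$ according
as $H$ is trivial or not.
\end{theorem}

Both theorems are derived from two properties of the Borel subgroup
$B=U\rtimes H$, where $U$ is the unipotent radical:
\begin{enumerate}
\item[(C1)] for every $z\in H^\#$, there is $u\in U$ with
$H^u\cap C_B(z)=1$;
\item[(C2)] the permutation group induced by $B$ on $B/H$ is $2$-closed.
\end{enumerate}
The combinatorial half of the argument is Theorem~\ref{thm:crit}, by which
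(C1) gives the conclusion of Theorem~\ref{thm:base}, and (C1) together
with~(C2) gives separability. The group-theoretic half is
Theorem~\ref{thm:lie}: condition~(C1) always holds, and (C2) holds unless the
root system is of type~$A_1$. It uses only coprime action and elementary facts
on roots, and no estimates for conjugacy classes. This proves
Theorem~\ref{thm:base}, and reduces Theorem~\ref{thm:main} to the following
statement, which we obtain from a theorem of Carlitz~\cite{Carlitz}.

\begin{theorem}\label{thm:psl}
The Cartan scheme of $\PSL(2,q)$ is separable if $q\ge 5$ is odd or $q=4$.
\end{theorem}

Building an isomorphism point by point from intersection numbers equal to~$1$,
and identifying a basis relation as the only one common to two products of
relations, are ideas from~\cite{MP,CP17,HKP,P20}. In those papers the auxiliary
points come from a counting argument or a general position hypothesis. Here we
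work with whole cosets of $B$ and of the opposite Borel subgroup, and take the
auxiliary points inside these cosets.

Theorem~\ref{thm:main} falls short of the statement that every Cartan scheme
of a simple group of Lie type is separable. For $\PSL(2,2^m)$, $m\ge 3$, we
can neither prove nor disprove separability; see Remark~\ref{rem:even}. For
the Hollmann schemes, which come from the nonsplit torus of the same groups,
$2$-separability was proved in~\cite{CHPV}.

Theorem~\ref{thm:base} also removes the restrictions on $G$ from the
algorithmic results of~\cite{PV}. As there, a scheme is given as a complete
graph whose arcs are colored by the basis relations.

\begin{theorem}\label{thm:alg}
For a colored graph $D$ on $n$ vertices, one can do the following in time
polynomial in~$n$:
\begin{enumerate}
\item decide whether $D$ represents the Cartan scheme of a simple group of Lie
type, and if it does, find $G$, $B$, and $N$;
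\item in the latter case, list the color preserving isomorphisms from $D$ to
any given colored graph~$D'$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:cc} contains the background and two lemmas on blocks.
Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}, and
Theorem~\ref{thm:lie} in Sections~\ref{sec:lie} and~\ref{sec:a2}.
Sections~\ref{sec:psl} and~\ref{sec:alg} are devoted to
Theorems~\ref{thm:psl} and~\ref{thm:alg}.

\medskip
{\bf Notation.}
All groups and point sets are finite, except for the algebraic groups, which
are printed in boldface.

The identity relation on $\Omega$ is $1_\Omega$. For relations $r,s$ on
$\Omega$, we write $r^*$ for the converse of $r$ and $r\cdot s$ for the
composition, and put $\alpha r=\{\beta:\ (\alpha,\beta)\in r\}$. If $r$ is the
graph of a permutation, then $\alpha r$ is treated as a point.

For a set $S$ of relations, $S^\cup$ consists of all unions of its members.

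For a group $G$, we put $G^\#=G\setminus\{1\}$ and write $G/H$ for the set of
right cosets of a subgroup~$H$. If $G$ acts on $\Omega$, then $G_\alpha$ is
the stabilizer of a point $\alpha$, and $G_\Delta$ is the {\it setwise}
stabilizer of a set~$\Delta$.

\section{Coherent configurations}\label{sec:cc}

The standard facts recalled in this section can be found in~\cite{CP19}.

\subsection{Main definitions}
A {\it coherent configuration} $\cX=(\Omega,S)$ consists of a set $\Omega$ of
points and a partition $S$ of $\Omega\times\Omega$ into {\it basis relations},
subject to three conditions: $1_\Omega\in S^\cup$; the set $S$ is closed
under~$*$; and for $r,s,t\in S$ the {\it intersection number}
$c_{rs}^t=|\alpha r\cap\beta s^*|$ is the same for all $(\alpha,\beta)\in t$.
We write $r(\alpha,\beta)$ for the basis relation that contains
$(\alpha,\beta)$. The set $S^\cup$ of {\it relations} of $\cX$ is closed under
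composition and intersection. A {\it fiber} is a set $\Delta$ with
$1_\Delta\in S$.

If $\Omega$ is a fiber, then $\cX$ is a {\it scheme}. In a scheme, the
{\it valency} $|\alpha s|$ of a relation $s$ does not depend on~$\alpha$. A
basis relation $t$ of valency $1$ is called {\it thin}; it is the graph of a
permutation, and $s\cdot t\in S$ for all $s\in S$.

\subsection{Point extensions}
The {\it extension} $\cX_{\alpha,\beta,\ldots}$ is the coarsest coherent
configuration that refines $\cX$ and has $\{\alpha\},\{\beta\},\ldots$ among its
fibers. Each set $\alpha s$, $s\in S$, is a union of its fibers. The
{\it base number} $b(\cX)$ is the least number of points for which the extension
is {\it complete}, that is, has only one-element basis relations. A point
$\beta$ is {\it regular} if $|\beta s|\le 1$ for every basis relation $s$, and
a coherent configuration with a regular point is {\it $1$-regular}.

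\subsection{Permutation groups}
The orbits of $G\le\Sym(\Omega)$ on $\Omega\times\Omega$ form a coherent
configuration $\Inv(G)=\Inv(G,\Omega)$, in which
$\alpha\, r(\alpha,\beta)=\beta^{G_\alpha}$. Coherent configurations of this
form are called {\it schurian}. The group $\Aut(\cX)$ consists of the
permutations that preserve each basis relation, and $G$ is {\it $2$-closed} if
$G=\Aut(\Inv(G))$.

\subsection{Algebraic isomorphisms and faithful maps}
An {\it algebraic isomorphism} from $\cX$ to a coherent configuration
$\cX'=(\Omega',S')$ is a bijection $\varphi:S\to S'$, $s\mapsto s'$, that
preserves all intersection numbers. Extended to $S^\cup$, it commutes with
$*$, composition, and intersection. If $\cX$ is a scheme, then so is $\cX'$,
we have $|\Omega|=|\Omega'|$ and $(1_\Omega)'=1_{\Omega'}$, and $\varphi$
preserves valencies and takes equivalence relations to equivalence relations.

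Let $\varphi$ be fixed. A map $f$ from a subset of $\Omega$ to $\Omega'$ is
{\it faithful on} a set $\Delta$ if
$$
r(\alpha^f,\beta^f)=r(\alpha,\beta)'\quad\text{for all }\alpha,\beta\in\Delta.
$$
It is then injective on $\Delta$. Thus a map that is faithful on $\Omega$ is
an isomorphism inducing~$\varphi$. One says that $\cX$ is {\it separable} if
such a map exists for every $\cX'$ and~$\varphi$. For $2$-separability, this
is required only of those $\varphi$ that also preserve the $2$-dimensional
intersection numbers~\cite{EP00}. We use this notion only through the next
statement, which combines \cite[Theorem~3.3.19]{CP19} and
\cite[Theorem~4.6(1)]{EP00}.

\begin{theorem}\label{thm:known}
If $\cX_\alpha$ is $1$-regular for some point $\alpha$, then $\cX$ is
$2$-separable.
\end{theorem}

\subsection{Two lemmas on blocks}
Let $G\le\Sym(\Omega)$ be transitive, $\cX=\Inv(G)$, and let $\Delta$ be a
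class of an equivalence relation $e\in S^\cup$. An element of $G$ that takes
one point of $\Delta$ into $\Delta$ belongs to~$G_\Delta$. We call a point
$\delta\in\Omega$ {\it generic for} $\Delta$ if $G_\delta\cap G_\Delta=1$.
In both lemmas, $\varphi:\cX\to\cX'$ is any algebraic isomorphism.

\begin{lemma}\label{lem:generic}
Let $\delta$ be generic for $\Delta$.
\begin{enumerate}
\item The relations $r(\delta,\gamma)$, $\gamma\in\Delta$, are pairwise
distinct.
\item Let $\alpha\in\Delta$, and let $f$ be faithful on $\{\alpha,\delta\}$.
For each $\gamma\in\Delta$, exactly one point $\gamma'\in\alpha^fe'$ satisfies
$r(\delta^f,\gamma')=r(\delta,\gamma)'$. Setting $\gamma^f=\gamma'$ extends
$f$ to a faithful map on $\Delta\cup\{\delta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r(\delta,\gamma_1)=r(\delta,\gamma_2)$ with $\gamma_1,\gamma_2\in\Delta$,
then $\gamma_2=\gamma_1^g$ for some $g\in G_\delta\cap G_\Delta=1$. This
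proves~(1). For $s=r(\delta,\gamma)$ we therefore have
$$
1=|\delta s\cap\alpha e|=\sum_{t\in S,\ t\subseteq e}c_{st}^{r(\delta,\alpha)}
=|\delta^fs'\cap\alpha^fe'|,
$$
which is the first assertion of~(2). Now let $\gamma_1,\gamma_2\in\Delta$.
Since $\varphi$ preserves intersection numbers, there is a point $\gamma''$
with $r(\delta^f,\gamma'')=r(\delta,\gamma_2)'$ and
$r(\gamma_1^f,\gamma'')=r(\gamma_1,\gamma_2)'$. The second equality places
$\gamma''$ in $\alpha^fe'$, and then the first gives $\gamma''=\gamma_2^f$.
\end{proof}

\begin{lemma}\label{lem:resolve}
Suppose that $G_\Delta$ is solvable, the stabilizers of the points of $\Delta$
are Hall subgroups of $G_\Delta$, and some two of them intersect trivially.
Then for every $\delta\in\Omega$, there are $\gamma_1,\gamma_2\in\Delta$ such
that
\begin{equation}\label{eq:resolve}
\gamma_1r(\gamma_1,\delta)\cap\gamma_2r(\gamma_2,\delta)=\{\delta\}.
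\end{equation}
In particular, a faithful map on $\Delta$ has at most one faithful extension
to $\Delta\cup\{\delta\}$, and an automorphism of $\cX$ that fixes $\Delta$
pointwise is trivial.
\end{lemma}
\begin{proof}
The order of $G_\delta\cap G_\Delta$ divides the order of a point stabilizer.
By Hall's theorem, $G_\delta\cap G_\Delta\le G_{\gamma_1}$ for some
$\gamma_1\in\Delta$. Since $G_\Delta$ is transitive on $\Delta$, there is
$\gamma_2\in\Delta$ with $G_{\gamma_1}\cap G_{\gamma_2}=1$. A point on the left
of~\eqref{eq:resolve} has the form $\delta^{g_1}=\delta^{g_2}$ with
$g_i\in G_{\gamma_i}$. Then $g_2g_1^{-1}\in G_\delta\cap G_\Delta\le
G_{\gamma_1}$, so $g_2\in G_{\gamma_1}\cap G_{\gamma_2}=1$. This
proves~\eqref{eq:resolve}. It says that a certain intersection number
equals~$1$, and the remaining assertions follow.
\end{proof}

\section{A sufficient condition for separability}\label{sec:crit}

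\subsection{Main theorem}
In this section, $G$ is a group with a $(B,N)$-pair such that $H=B\cap N$ is
an abelian $p'$-group and $B=U\rtimes H$ for a $p$-group~$U$. We assume that
for some $n_0\in N$ with $n_0^2\in H$, the groups $B^+=B$ and $B^-=B^{n_0}$
satisfy
\begin{equation}\label{eq:split}
B^+\cap B^-=H,\qquad G=\langle B^+,B^-\rangle=NB^-B^+.
\end{equation}
Conjugation by $n_0$ interchanges $B^+$ and $B^-$ and normalizes $H$ and $N$,
so the two groups play symmetric roles. Let $\Omega=G/H$, and let
$\cX=(\Omega,S)$ be the Cartan scheme.

\begin{theorem}\label{thm:crit}
Suppose that {\rm(C1)} holds.
\begin{enumerate}
\item Every one point extension of $\cX$ is $1$-regular. Hence $\cX$ is
$2$-separable, $b(\cX)\le 2$, and $\Aut(\cX)=G$.
\item If {\rm(C2)} also holds, then $\cX$ is separable.
\end{enumerate}
\end{theorem}

Condition (C1) is assumed throughout the section. As $H\le C_B(z)$ for
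$z\in H$, it implies that $H\cap H^u=1$ for some $u\in U$. In particular, we may
regard $G$ as a subgroup of $\Sym(\Omega)$. Statement~(1) is proved in the
next subsection. For statement~(2), we start with a faithful map on a coset
of $B$ and show that it extends to all of~$\Omega$.

\subsection{Cells}
The set $S^\cup$ contains the equivalence relations
$$
e_\pm=\{(Hx,Hy):\ yx^{-1}\in B^\pm\}.
$$
Their classes will be called the {\it positive} and {\it negative cells}. Each
$n\in N$ defines a thin relation $t_n=\{(Hx,Hnx):\ x\in G\}$. The stabilizer
of a cell acts on it in the same way as $B$ acts on $B/H$. Hence
Lemma~\ref{lem:resolve} applies to every cell.

Two cells of opposite signs that have a common point are called
{\it adjacent}. We have $e_+\cap e_-=1_\Omega$, so this point, say $\alpha$, is
unique. If $\Delta$ and $\Gamma$ are the two cells through $\alpha$, then
$G_\Delta\cap G_\Gamma=G_\alpha$. Therefore
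\begin{equation}\label{eq:adj}
G_\delta\cap G_\Delta=G_\delta\cap G_\alpha\quad\text{for all }\delta\in\Gamma.
\end{equation}
In particular, each of two adjacent cells contains a point generic for the
other.

\begin{lemma}\label{lem:cells}
Let $\Delta$ be a cell.
\begin{enumerate}
\item Every point has the form $\delta t$, where $t$ is thin and $\delta$ lies
in a cell adjacent to~$\Delta$.
\item Every cell contains a point $\gamma t$, where $t$ is thin and
$\gamma\in\Delta$.
\item The adjacency graph of the cells is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry and transitivity, we may take $\Delta=B/H$. If $g=nvb$ with
$n\in N$, $v\in B^-$, and $b\in B$, then $Hg=(Hvb)t_n$, and $Hvb$ lies in the
negative cell through $Hb\in\Delta$. This proves~(1). The Bruhat decomposition
gives $G=B^\eta NB$ for either sign~$\eta$. If $g=b_1nb$ with $b_1\in B^\eta$,
then $(Hb)t_n=Hnb$ lies in the $e_\eta$-class of $Hg$, which proves~(2).
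Statement~(3) follows from $G=\langle B^+,B^-\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(1)]
Let $\alpha\in\Omega$. By transitivity, $\alpha$ is generic for some positive
cell~$\Delta$. Fix $\beta\in\Delta$. For $\gamma\in\Delta$, the set
$$
v_\gamma=e_+\cap\bigl(\Omega\times\alpha\,r(\alpha,\gamma)\bigr)
$$
is a relation of $\cX_\alpha$, and $\beta v_\gamma=\{\gamma\}$ by
Lemma~\ref{lem:generic}(1). Given $\delta\in\Omega$, take $\gamma_1,\gamma_2$
as in~\eqref{eq:resolve}. Then
$$
v=\bigl(v_{\gamma_1}\cdot r(\gamma_1,\delta)\bigr)\cap
\bigl(v_{\gamma_2}\cdot r(\gamma_2,\delta)\bigr)
$$
is a relation of $\cX_\alpha$ with $\beta v=\{\delta\}$. Thus $\beta$ is a
regular point of $\cX_\alpha$, and $\cX$ is $2$-separable by
Theorem~\ref{thm:known}. It also follows that $\cX_{\alpha,\beta}$ is complete.
Finally, an automorphism of $\cX$ agrees on $\alpha$ and $\beta$ with an
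element of $G$, and hence equals that element.
\end{proof}

\subsection{Extending a faithful map from a cell}
From now on, (C2) is assumed as well, and $\varphi:\cX\to\cX'$ is a fixed
algebraic isomorphism.

\begin{lemma}\label{lem:one}
Let $f$ be a faithful map on a cell $\Delta$, and let $\delta$ be generic
for~$\Delta$. Then $f$ extends to a faithful map on $\Delta\cup\{\delta\}$.
\end{lemma}
\begin{proof}
Let $\Delta$ be a class of $e\in\{e_+,e_-\}$. Fix $\alpha\in\Delta$, and let
$\mathcal F$ be the set of faithful maps on $\Delta$ that take $\alpha$ to
$\alpha^f$. Each of them is a bijection onto $\alpha^fe'$. Any two therefore
differ by an automorphism of $\Inv(G_\Delta,\Delta)$ that fixes $\alpha$, and
(C2) yields $|\mathcal F|\le|H|$.

On the other hand, $s=r(\alpha,\delta)$ has valency $|H|$, because
$G_\alpha\cap G_\delta=1$. For each of the $|H|$ points $\delta'\in\alpha^fs'$,
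Lemma~\ref{lem:generic} provides a faithful map on $\Delta\cup\{\delta\}$ with
$\alpha\mapsto\alpha^f$ and $\delta\mapsto\delta'$. By
Lemma~\ref{lem:resolve}, the restrictions of these maps to $\Delta$ are
pairwise distinct. So they exhaust $\mathcal F$, and $f$ is one of them.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\Delta$ and $\Gamma$ be adjacent cells. Every faithful map $f$ on $\Delta$
extends to a faithful map on $\Delta\cup\Gamma$.
\end{lemma}
\begin{proof}
Let $\Delta\cap\Gamma=\{\alpha\}$, and choose $\beta\in\Delta$ generic
for~$\Gamma$. Applying Lemma~\ref{lem:generic} to the restriction of $f$ to
$\{\alpha,\beta\}$, we define $f$ on $\Gamma$ so that it is faithful on
$\Gamma\cup\{\beta\}$.

Let $\delta\in\Gamma$ be generic for $\Delta$. By Lemma~\ref{lem:one}, the
restriction of $f$ to $\Delta$ has a faithful extension that takes $\delta$ to
some point $\delta'$. This point lies in the class $\Gamma^f$, which contains
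$\alpha^f$, and satisfies $r(\beta^f,\delta')=r(\beta,\delta)'$. Hence
$\delta'=\delta^f$ by Lemma~\ref{lem:generic}(2), and $f$ is faithful on
$\Delta\cup\{\delta\}$. We now repeat this argument with $\Delta$ and $\Gamma$
interchanged and with $\delta$ in the role of~$\beta$. In view
of~\eqref{eq:adj}, it shows that
\begin{equation}\label{eq:mu}
f\text{ is faithful on }\Gamma\cup\{\mu\}\text{ whenever }\mu\in\Delta
\text{ and }G_\mu\cap G_\alpha=1.
\end{equation}

It remains to consider a pair $\gamma\in\Delta$, $\delta\in\Gamma$, where
$G_\gamma\cap G_\alpha$ contains an element $z\ne 1$. The group
$C=C_{G_\Delta}(z)$ contains the abelian groups $G_\alpha$ and $G_\gamma$.
By~(C1), there is $\mu\in\Delta$ with $G_\mu\cap C=1$, and~\eqref{eq:mu}
applies to~$\mu$. Define $s\in S$ by $s'=r(\gamma^f,\delta^f)$. The map $f$ is
faithful on the pairs $\{\alpha,\gamma\}$, $\{\alpha,\delta\}$,
$\{\mu,\gamma\}$, and $\{\mu,\delta\}$. So the triangles
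$\alpha^f,\gamma^f,\delta^f$ and $\mu^f,\gamma^f,\delta^f$ show that there are
points
$$
\gamma_1\in\alpha\,r(\alpha,\gamma)\cap\delta s^*\quad\text{and}\quad
\gamma_2\in\mu\,r(\mu,\gamma)\cap\delta s^*.
$$
Write $\gamma_1=\gamma^a$, $\gamma_2=\gamma^m$, and $\gamma_2=\gamma_1^d$ with
$a\in G_\alpha$, $m\in G_\mu$, and $d\in G_\delta$. Both $\gamma_1$ and
$\gamma_2$ lie in $\Delta$, whence $d\in G_\delta\cap G_\Delta\le G_\alpha$.
Since $\gamma^m=\gamma^{ad}$, we get $m\in G_\gamma G_\alpha\subseteq C$. Thus
$m=1$ and $\gamma_2=\gamma$, which means that $s=r(\gamma,\delta)$.
\end{proof}

We say that a map $f:\Omega\to\Omega'$ is {\it anchored} at a cell $\Delta$ if
it is faithful on $\Delta\cup\{\delta\}$ for every $\delta\in\Omega$.

\begin{lemma}\label{lem:anchor}
Every faithful map on a cell $\Delta$ has a unique extension anchored
at~$\Delta$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:resolve}. By Lemma~\ref{lem:two}, the
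map has a faithful extension $f$ to $\Delta\cup\{\delta\}$ for each point
$\delta$ of a cell adjacent to~$\Delta$. If $t$ is thin and $\gamma\in\Delta$,
then
$$
r(\gamma,\delta t)'=\bigl(r(\gamma,\delta)\cdot t\bigr)'
=r(\gamma^f,\delta^f)\cdot t'=r(\gamma^f,\delta^ft').
$$
So the original map extends faithfully to $\Delta\cup\{\delta t\}$ as well. By
Lemma~\ref{lem:cells}(1), this covers all points.
\end{proof}

\begin{lemma}\label{lem:move}
A map anchored at a cell $\Delta$ is anchored at every cell $\Gamma$ adjacent
to~$\Delta$.
\end{lemma}
\begin{proof}
Let $f$ be anchored at $\Delta$. By Lemma~\ref{lem:two} and the uniqueness in
Lemma~\ref{lem:resolve}, the map $f$ is faithful on $\Delta\cup\Gamma$. Let $g$
be the extension of $f|_\Gamma$ anchored at~$\Gamma$. We must show that $f=g$.

Let $\delta\in\Omega$ and $e\in\{e_+,e_-\}$. By Lemma~\ref{lem:cells}(2), there
are points $\gamma_1\in\Delta$, $\gamma_2\in\Gamma$ and thin relations
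$t_1,t_2$ such that $\gamma_1t_1$ and $\gamma_2t_2$ belong to $\delta e$. Then
$$
(\gamma_1,\delta)\in t_1\cdot e,\qquad (\gamma_2,\delta)\in t_2\cdot e,\qquad
(\gamma_1,\gamma_2)\in t_1\cdot e\cdot t_2^*.
$$
The first inclusion shows that $\delta^f$ lies in the $e'$-class of
$\gamma_1^ft_1'$. The second shows that $\delta^g$ lies in the $e'$-class of
$\gamma_2^gt_2'=\gamma_2^ft_2'$. By the third, these two classes coincide.
Hence $(\delta^f,\delta^g)\in e_+'\cap e_-'=1_{\Omega'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}(2)}
Every cell has a generic point, so by Lemma~\ref{lem:generic} there is a
faithful map on some cell~$\Delta$. Let $f$ be its extension anchored at
$\Delta$ (Lemma~\ref{lem:anchor}). By Lemmas~\ref{lem:move}
and~\ref{lem:cells}(3), the map $f$ is anchored at every cell. It is therefore
faithful on $\Omega$, that is, $f$ is an isomorphism inducing~$\varphi$.\qed

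\section{Conditions (C1) and (C2) in groups of Lie type}\label{sec:lie}

For the basic facts on groups of Lie type, we refer to~\cite{Carter,MT}. Let
$\bG$ be a simple algebraic group of adjoint type in characteristic $p$, let
$F$ be a Steinberg endomorphism of $\bG$, and let
\begin{equation}\label{eq:G}
O^{p'}(\bG^F)\le G\le\bG^F.
\end{equation}
The simple groups of Lie type are the simple groups of the form
$O^{p'}(\bG^F)$. Fix an $F$-stable Borel subgroup $\bB=\bU\bT$ with an
$F$-stable maximal torus~$\bT$. Then
$$
B=G\cap\bB,\qquad N=G\cap N_\bG(\bT),\qquad H=G\cap\bT,\qquad U=\bU^F.
$$
The standing assumptions of Section~\ref{sec:crit} hold, with $n_0$
representing the longest element of the Weyl group. In particular, the last
equality in~\eqref{eq:split} follows from the sharp form of the Bruhat
decomposition, which gives $BnB\subseteq nB^-B$ for $n\in N$. Let $\Phi$ be the
root system of $\bG$ itself; for a twisted group this is not the relative root
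system.

\begin{theorem}\label{thm:lie}
Every group $G$ as in~\eqref{eq:G} satisfies {\rm(C1)}. If $\Phi$ is not of
type $A_1$, then $G$ also satisfies {\rm(C2)}.
\end{theorem}

Simplicity of $G$ is not used, so the conclusions of Theorem~\ref{thm:crit}
also hold for groups such as $\PGL(n,q)$ and $\PGU(n,q)$, $n\ge 3$. We begin
with a relative form of the well-known fact that an abelian group acting
faithfully and coprimely has a regular orbit.

\begin{lemma}\label{lem:coprime}
Let an abelian $p'$-group $H$ act on a $p$-group $P$, and let $V$ be an
$H$-invariant subgroup of~$P$. Suppose that $P\ne VC_P(h)$ for all
$h\in H^\#$. Then $H^u\cap VH=1$ in $P\rtimes H$ for some $u\in P$.
\end{lemma}
\begin{proof}
Without using the last hypothesis, we first find $w\in P$ such that
\begin{equation}\label{eq:w}
h\in H\ \text{ and }\ Vw^h=Vw\quad\Longrightarrow\quad P=VC_P(h).
\end{equation}
We use induction on $|P:V|$, the case $V=P$ being trivial. Let $M$ be maximal
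among the proper $H$-invariant subgroups of $P$ containing~$V$. Then $M$ is
normal in $P$, and $P/M$ is an irreducible $\mF_pH$-module. Let $D$ be its
kernel. Since $H$ is abelian, $D$ is the stabilizer of every nontrivial element
of $P/M$. By coprime action, $P=MC_P(D)$. Choose $x\in C_P(D)\setminus M$, let
$y\in M$ be given by induction for the pair $V\le M$, and put $w=yx$.

If $Vw^h=Vw$, then $Mx^h=Mx$, so $h\in D$ and $x^h=x$. Hence $Vy^h=Vy$, and
$M=VC_M(h)$. Thus $P=VC_M(h)C_P(D)=VC_P(h)$, which proves~\eqref{eq:w}.

Now put $u=w^{-1}$. If $h^u=whw^{-1}$ lies in $VH$, then
$whw^{-1}h^{-1}\in VH\cap P=V$. This means that $h^{-1}$ fixes the coset $Vw$,
and so $h=1$.
\end{proof}

The endomorphism $F$ permutes the root subgroups $\bU_a$. The resulting
permutation $\rho$ of $\Phi$ preserves the set $\Phi^+$ of positive roots and
the set $\Pi$ of simple roots. Call $\Psi\subseteq\Phi^+$ {\it admissible} if
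it is $\rho$-invariant and contains every root $ia+jb$ with $a,b\in\Psi$ and
positive integers $i,j$. Then $\bU_\Psi=\prod_{a\in\Psi}\bU_a$ is a connected
$F$-stable subgroup, and $U_\Psi=(\bU_\Psi)^F$ is $H$-invariant.

For a $\rho$-orbit $O\subseteq\Phi^+$, let $q_O>1$ be the number of fixed points
of $F^{|O|}$ in $\bU_a$, where $a\in O$. We have
\begin{equation}\label{eq:order}
|U_\Psi|=\prod_{O\subseteq\Psi}q_O.
\end{equation}
Indeed, the terms of the lower central series of $\bU_\Psi$ are connected and
invariant under $\bT$ and $F$, and so they are products of root
subgroups~\cite[14.4]{Borel}. This series can be refined so that its factors are
the direct products $\prod_{a\in O}\bU_a$, $O\subseteq\Psi$. On such a factor
$F$ has $q_O$ fixed points, and~\eqref{eq:order} follows from the
Lang--Steinberg theorem.

For $h\in H$, put $\Phi(h)=\{a\in\Phi^+:\ a(h)=1\}$. These are the positive
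roots $a$ for which $h$ centralizes $\bU_a$. Hence $\Phi(h)$ is admissible, and
\begin{equation}\label{eq:cent}
C_{U_\Psi}(h)=U_{\Psi\cap\Phi(h)}.
\end{equation}

\begin{lemma}\label{lem:span}
Let $\Psi\subseteq\Psi_1$ be admissible sets such that $\Psi_1\setminus\Psi$
generates the root lattice $\mZ\Phi$. Then $H^u\cap U_\Psi H=1$ for some
$u\in U_{\Psi_1}$.
\end{lemma}
\begin{proof}
Put $P=U_{\Psi_1}$ and $V=U_\Psi$, and let $h\in H$. By~\eqref{eq:order}
and~\eqref{eq:cent}, the number $|VC_P(h)|=|V|\,|C_P(h)|/|C_V(h)|$ is the
product of the $q_O$ over the orbits in $\Psi\cup(\Psi_1\cap\Phi(h))$. So
$P=VC_P(h)$ implies that $a(h)=1$ for all $a\in\Psi_1\setminus\Psi$, and hence
for all $a\in\mZ\Phi$. Since $\bG$ is adjoint, this forces $h=1$. Now apply
Lemma~\ref{lem:coprime}.
\end{proof}

\begin{lemma}\label{lem:roots}
The lattice $\mZ\Phi$ is generated by each of the following sets:
\begin{enumerate}
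\item $\Phi^+\setminus\Phi(z)$, where $z\in H^\#$;
\item $\Phi^+\setminus\Pi$, provided that $\Phi$ is not of type $A_1$ or $A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\Sigma=\{a\in\Phi:\ a(z)\ne1\}$ is nonempty and closed under
negation. It is invariant under the reflections in the roots outside $\Sigma$,
and its real span is invariant under the reflections in the roots of~$\Sigma$.
As $\Phi$ is irreducible, $\Sigma$ spans the whole space. So a root
$b\notin\Sigma$ is not orthogonal to some $a\in\Sigma$. Then $a+b$ or $a-b$ is
a root, and this root belongs to~$\Sigma$. Hence $b\in\mZ\Sigma$.

(2) Let $L$ be the lattice generated by $\Phi^+\setminus\Pi$. If $a,b\in\Pi$
are joined in the Dynkin diagram, then $a+b\in L$. Since the diagram is
connected, it is enough to find one simple root in~$L$. By the hypothesis,
there is a root of height~$3$. It is the sum of a root of height $2$ and a
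simple root, and this simple root lies in~$L$.
\end{proof}

For the type $A_2$, statement~(2) is false. This case is covered by the next
lemma, whose proof is given in Section~\ref{sec:a2}.

\begin{lemma}\label{lem:a2}
If $\Phi$ is of type $A_2$, then {\rm(C2)} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $z\in H^\#$. By~\eqref{eq:cent}, we have $C_B(z)=U_{\Phi(z)}H$. Thus (C1)
follows from Lemma~\ref{lem:roots}(1) and Lemma~\ref{lem:span} with
$\Psi=\Phi(z)$ and $\Psi_1=\Phi^+$. In particular, $B$ is faithful on $B/H$.

In proving (C2), we may assume by Lemma~\ref{lem:a2} that $\Phi$ is not of type
$A_1$ or~$A_2$. The set $\Psi=\Phi^+\setminus\Pi$ is admissible; put
$V=U_\Psi$. Both $\Psi$ and $\Pi$ generate $\mZ\Phi$. Applying
Lemma~\ref{lem:span} to $\varnothing\subseteq\Psi$ and to
$\Psi\subseteq\Phi^+$, we obtain $v\in V$ and $u\in U$ with
$$
H^v\cap H=1\quad\text{and}\quad H^u\cap VH=1.
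$$
Consider the block $\Delta=VH/H$ of the group $B$ acting on $B/H$. Its
stabilizer is $VH$. The first equality shows that Lemma~\ref{lem:resolve}
applies to $\Delta$, and the second shows that the point $\delta=Hu$ is generic
for~$\Delta$.

Let $\sigma$ be an automorphism of $\Inv(B,B/H)$. After multiplying it by an
element of $B$, we may assume that it fixes the points $H$ and~$\delta$. Then
$\sigma$ leaves $\Delta$ invariant, and fixes it pointwise by
Lemma~\ref{lem:generic}(1). By Lemma~\ref{lem:resolve}, we have $\sigma=1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:a2}}\label{sec:a2}

Here $\bG^F$ is $\PGL(3,q)$ or $\PGU(3,q)$. In the first case, let
$E=\mF_q\times\mF_q$, with $\mF_q$ embedded diagonally and with the involution
$x\mapsto\bar x$ interchanging the coordinates. In the second case, let
$E=\mF_{q^2}$ and $\bar x=x^q$. Put $\nu(x)=x\bar x\in\mF_q$. In both cases, $U$
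can be identified with the group of matrices
$$
(x,z):=\begin{pmatrix}1&\bar x&z\\0&1&x\\0&0&1\end{pmatrix},
\qquad x,z\in E,\quad z+\bar z=\nu(x),
$$
and $\bT^F$ acts on $U$ by the maps $(x,z)\mapsto(\lambda x,\nu(\lambda)z)$,
$\lambda\in E^\times$. Denote by $Z_x$ the set of the $q$ elements of $U$ with
first coordinate~$x$. If $\bG^F=\PGL(3,2)$, then $H=1$, and a regular group is
$2$-closed. So we exclude this case.

Identify $B/H$ with $U$ by $Hu\mapsto u$. An automorphism $\sigma$ of
$\Inv(B,U)$ preserves, for each pair $(u_0,u)$, the $H$-orbit of $uu_0^{-1}$,
and hence also its $\bT^F$-orbit. For $u_0=(x_0,w)$ and $u=(x,z)$, we have
$$
uu_0^{-1}=(x-x_0,\ z+\bar w-\bar xx_0).
$$
Therefore $\sigma$ permutes the sets $Z_x$ and preserves the condition
$x-x_0\in E^\times$. When this condition holds, $\sigma$ also preserves the
value
$$
I(u_0,u)=\frac{z+\bar w-\bar xx_0}{\nu(x-x_0)}.
$$
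After multiplying $\sigma$ by an element of $B$, we may assume that it fixes a
point of $Z_0$ and a point of~$Z_1$. We show that then $\sigma=1$.

For given $u$ and $x_0$, the value $I(u_0,u)$ determines $w$. This proves the
following claim.
\begin{enumerate}
\item[($*$)] If $x-x_0\in E^\times$, and $\sigma$ fixes a point of $Z_x$ and
leaves $Z_{x_0}$ invariant, then $\sigma$ fixes $Z_{x_0}$ pointwise.
\end{enumerate}
In particular, $Z_0$ and $Z_1$ are fixed pointwise.

Let $u=(x,z)$ with $x,x-1\in E^\times$, and let $u^\sigma=(x',z')$. For
$x_0\in\{0,1\}$, the equality $I(u_0,u)=I(u_0,u^\sigma)$ holds for all
$u_0\in Z_{x_0}$. Subtracting the equalities for two different values of $w$
gives $\nu(x-x_0)=\nu(x'-x_0)$, and then
$$
z-\bar xx_0=z'-\overline{x'}x_0.
$$
Taking $x_0=0$ and $x_0=1$, we get $u^\sigma=u$. If $E$ is a field, the proof
is complete.

Let $E=\mF_q\times\mF_q$ and $q\ge 3$. We have shown that $\sigma$ fixes $Z_x$
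pointwise for all $x\in\mF_q$. For $i=1,2$, the equivalence relation ``the
$i$th coordinate of $x-x_0$ is zero'' is preserved by $\sigma$, and each of its
classes contains such a set $Z_x$. So $\sigma$ leaves all these classes
invariant, and with them every set $Z_y$, $y\in E$. Given $y=(y_1,y_2)$, choose
$x\in\mF_q\setminus\{y_1,y_2\}$. Then $x-y\in E^\times$, and $Z_y$ is fixed
pointwise by~($*$).\qed

\section{Proof of Theorem~\ref{thm:psl}}\label{sec:psl}

Let $\chi$ be the quadratic character of $\mF_q^\times$ if $q$ is odd, and the
trivial character if $q=4$. In place of (C2), we use the following theorem of
Carlitz~\cite{Carlitz}, which is obviously true for $q=4$ as well.

\begin{theorem}\label{thm:carlitz}
Let $g$ be a permutation of $\mF_q$ that fixes $0$ and $1$ and satisfies
$\chi(b^g-c^g)=\chi(b-c)$ for all $b\ne c$. Then $g$ is a field automorphism.
\end{theorem}

Let $G=\PSL(2,q)$ act on the projective line $P=\mF_q\cup\{\infty\}$. The
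points of $\cX$ are the ordered pairs $ab$ of distinct elements of~$P$. Let $e$
be the relation of having the same first entry, with classes
$\Delta_a=\{ab:\ b\ne a\}$, and let $t$ be the thin relation $ab\mapsto ba$.
The stabilizer of three elements of $P$ is trivial, so a point $yz$ with
$y,z\ne a$ is generic for~$\Delta_a$.

Choose a nonzero vector representing each element of $P$, and let $[a,b]$ be
the determinant of the vectors representing $a$ and~$b$. For distinct
arguments, put
$$
\eps(a,b,c)=\chi\bigl([a,b][b,c][c,a]\bigr),\qquad
\kappa(ax,yz)=\frac{[a,y][x,z]}{[a,z][x,y]}.
$$
These values do not depend on the chosen vectors. We have
$\eps(\infty,b,c)=\chi(c-b)$ and $\kappa(ax,\infty z)=(x-z)/(a-z)$, and
\begin{gather}
\eps(a,b,c)=\eps(b,c,a),\qquad
\eps(a,x,y)\,\eps(a,x,z)\,\eps(y,z,a)\,\eps(y,z,x)=1,\label{eq:eps}\\
\kappa(xa,yz)=\kappa(ax,zy)=\kappa(ax,yz)^{-1},\qquad
\kappa(yz,ax)=\kappa(ax,yz).\label{eq:kappa}
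\end{gather}
An element of $\PGL(2,q)$ preserves $\kappa$ and multiplies $\eps$ by a
constant sign, which is $1$ exactly for the elements of~$G$.

For each value $i$ of $\chi$, let $s_i=\{(ab,ac):\ \eps(a,b,c)=i\}$. The basis
relations of $\cX$ that join points with a common entry are
\begin{equation}\label{eq:deg}
1_\Omega,\quad t,\quad s_i,\quad t\cdot s_i,\quad s_i\cdot t,\quad
t\cdot s_i\cdot t.
\end{equation}
Any other basis relation consists of the pairs $(ax,yz)$ with prescribed values
of $\kappa(ax,yz)$ and $\eps(a,x,y)$.

Let $\varphi:\cX\to\cX'$ be an algebraic isomorphism, and let $P'$ be the set
of classes of~$e'$. Since $t\cap e=\varnothing$ and
$e\cap(t\cdot e\cdot t)=1_\Omega$, the map
$\omega\mapsto(\omega e',\,\omega t'e')$ embeds $\Omega'$ in the set of ordered
pairs of distinct elements of~$P'$. By counting, it is a bijection. We
identify the two sets, so that $e'$ and $t'$ have the same description as $e$
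and~$t$. Put $\eps'(a,b,c)=i$ if $(ab,ac)\in s_i'$. If $a,x,y,z\in P'$ are
distinct and $r(ax,yz)=s'$, then $s$ is not in the list~\eqref{eq:deg}, and we
let $\kappa'(ax,yz)$ be the value of $\kappa$ on~$s$. As $\varphi$ commutes
with $*$ and composition, $\kappa'$ satisfies~\eqref{eq:kappa}.

\begin{lemma}\label{lem:eps}
One can identify $P'$ with $P$ so that $\eps'=\eps$.
\end{lemma}
\begin{proof}
For any two points $ax$ and $yz$, possibly with a common entry, we have
\begin{equation}\label{eq:read}
(ax,yz)\in s_i\cdot t\cdot e\quad\Longleftrightarrow\quad
y\notin\{a,x\}\ \text{ and }\ \eps(a,x,y)=i.
\end{equation}
The same holds in $\cX'$, with $\eps'$ in place of~$\eps$. Now consider the
triples formed by the two entries of one of the two points, in either order,
followed by an entry of the other. Applying $t$ and $*$ to~\eqref{eq:read}, we
see that the values of $\eps$ on these triples are determined by the basis
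relation $s$ joining the points. The values of $\eps'$ on the corresponding
triples for a pair in $s'$ are the same. The first identity in~\eqref{eq:eps}
involves only such triples for the pair $(ab,bc)$, and the second for the pair
$(ax,yz)$. Hence $\eps'$ satisfies both identities.

By Lemma~\ref{lem:generic}, there is a faithful map on~$\Delta_\infty$. It
identifies $P'$ with $P$ in such a way that
$\eps'(\infty,b,c)=\eps(\infty,b,c)$ for all distinct $b,c\in\mF_q$. The first
identity in~\eqref{eq:eps} shows that $\eps'=\eps$ on all triples
containing~$\infty$. The second, with $a=\infty$, gives the equality on the
remaining triples.
\end{proof}

Now $\Omega'=\Omega$, and $s'=s$ for the relations~\eqref{eq:deg}.
By~\eqref{eq:read}, for any other $s\in S$, a pair $(ax,yz)$ with four distinct
entries belongs to $s'$ if and only if $\kappa'(ax,yz)$ and $\eps(a,x,y)$ are
the values prescribed by~$s$.

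\begin{lemma}\label{lem:theta}
There is $\theta\in\Aut(\mF_q)$ such that
$\kappa'(ax,yz)=\kappa(ax,yz)^\theta$ for all distinct $a,x,y,z\in P$.
\end{lemma}
\begin{proof}
Fix distinct $a,y,z\in P$. The identity map is faithful on $\{ay,yz\}$, and by
Lemma~\ref{lem:generic} it extends to a faithful map on $\Delta_a\cup\{yz\}$.
This map has the form $ax\mapsto ax^g$, where $g$ is a permutation of $P$ fixing
$a$ and~$y$. It fixes $z$ too, because $az$ and $yz$ have the same second
entry. Moreover, $\eps(a,b^g,c^g)=\eps(a,b,c)$ for all $b,c$. In the coordinate
in which $(a,y,z)=(\infty,0,1)$, the permutation $g$ is a field automorphism
$\tau$ by Theorem~\ref{thm:carlitz}. So $\kappa(ax^g,yz)=\kappa(ax,yz)^\tau$,
whereas $\kappa'(ax^g,yz)=\kappa(ax,yz)$ by faithfulness. With
$\theta(a,y,z)=\tau^{-1}$, we obtain
$$
\kappa'(ax,yz)=\kappa(ax,yz)^{\theta(a,y,z)}\quad\text{for all }
x\notin\{a,y,z\}.
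$$

Let $\lambda$ be a generator of $\mF_q^\times$; a field automorphism is
determined by its value at~$\lambda$. Both $\kappa$ and $\kappa'$
satisfy~\eqref{eq:kappa}. Hence $\theta(a,y,z)=\theta(x,y,z)$ whenever
$\kappa(ax,yz)=\lambda$. In a coordinate with $y=\infty$ and $z=0$, the latter
condition reads $x=\lambda a$. So $\theta(a,y,z)$ does not depend on $a$, and we
denote it by $\theta(yz)$. Using~\eqref{eq:kappa} again, we find that
$\theta(yz)=\theta(zy)$, and that $\theta(ax)=\theta(yz)$ whenever
$\kappa(ax,yz)=\lambda^{\pm1}$.

It remains to show that $\theta(yz_1)=\theta(yz_2)$ for $z_1\ne z_2$. Choose a
coordinate with $y=\infty$. Since $q\ge 4$, we have $\lambda\ne\lambda^{-1}$,
and the system
$$
x-z_1=\lambda(a-z_1),\qquad x-z_2=\lambda^{-1}(a-z_2)
$$
has a solution $(a,x)$. As $\lambda\ne1$, the elements $a,x,z_1,z_2$ are
distinct. Thus $\kappa(ax,yz_1)=\lambda$ and $\kappa(ax,yz_2)=\lambda^{-1}$,
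whence $\theta(yz_1)=\theta(ax)=\theta(yz_2)$.
\end{proof}

Let $g$ be the permutation of $P$ induced by $\theta^{-1}$. It preserves $\eps$,
and $\kappa'(\omega_1^g,\omega_2^g)=\kappa(\omega_1,\omega_2)$ for any two
points $\omega_1,\omega_2$ with no common entry. Therefore $g$ takes each
$s\in S$ to~$s'$. This proves Theorem~\ref{thm:psl}.\qed

\begin{remark}\label{rem:even}
For $q=2^m\ge 8$, the scheme induced on a cell has rank $2$, so that (C2) fails
and Theorem~\ref{thm:carlitz} has no analog. What we can say is that a
{\it schurian} scheme $\cX'$ algebraically isomorphic to $\cX$ is isomorphic
to~$\cX$. Indeed, $\Omega'$ is the set of ordered pairs of distinct elements of
$P'$ as above. The group $\Aut(\cX')$ is transitive on
$e'\setminus1_{\Omega'}\in S'$, and hence is $3$-transitive on~$P'$. By
Lemma~\ref{lem:generic}(2), the stabilizer of three elements of $P'$ is
trivial. By Zassenhaus' theorem~\cite{Z}, a sharply $3$-transitive group of
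degree $2^m+1$ is $\PSL(2,2^m)$ in its natural action.
\end{remark}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

We follow the outline of~\cite[Section~7]{PV}. Point extensions can be computed
in polynomial time by the Weisfeiler--Leman algorithm. Furthermore, given an
algebraic isomorphism from a coherent configuration on $n$ points with base
number~$b$, the isomorphisms inducing it can be listed in time
$(bn)^{O(b)}$~\cite[Theorem~3.5]{P12}.

For statement~(2), we check that the color classes of $D'$ form a coherent
configuration and that the correspondence of colors is an algebraic
isomorphism. If not, there are no isomorphisms. Otherwise they can be listed in
polynomial time, because $b\le 2$ by Theorem~\ref{thm:base}.

For statement~(1), we check that the color classes of $D$ form a scheme $\cX$
with $b(\cX)\le 2$, list the at most $n^2$ elements of $G=\Aut(\cX)$, and check
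that $\cX=\Inv(G)$. By Theorem~\ref{thm:base}, a Cartan scheme passes these
tests. It remains to decide whether some isomorphism $G_0\to G$ from a simple
group $G_0$ of Lie type takes the Cartan subgroup to a point stabilizer. There
are polynomially many choices for the type of $G_0$ and its field with
$|G_0|=|G|$. For each of them, the multiplication table of $G_0$ and its
subgroups $B_0$ and $N_0$ can be computed in polynomial time from the standard
generating matrices. The group $G_0$ is generated by two elements~\cite{St}, so
there are at most $|G|^2$ candidates for an isomorphism, and we test them all.
If one succeeds, then $B$ and $N$ are the images of $B_0$ and~$N_0$.\qed

\end{document}
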